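\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\hg}{\hat\gamma}
\newcommand{\po}{^{(0)}}

\begin{document}

\title{On the cofiltrations of one-sided Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the cofiltrations $\{T^{-n}\varepsilon\}$ of all irreducible
positively recurrent one-sided Markov shifts with finite or countable state
spaces. Each stochastic graph has a reduced graph which generates the same
cofiltration. Two cofiltrations are isomorphic if and only if the reduced graphs
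become isomorphic after multiplication by a finite cycle.

For finite graphs the criterion can be checked in polynomial time. For infinite
graphs the reduced graph can depend on the convergence of a series. The proof
rests on a classification of all Markov cofiltrations of finite width, stationary
or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a stochastic graph, that is, a finite or countable directed graph with
positive weights which add up to $1$ over the edges leaving each vertex. We always
assume that its Markov chain is irreducible and positively recurrent. The chain
defines a one-sided Markov shift $T_G$, and the shift defines a {\bf cofiltration}
$\xi(T_G)$. This is the decreasing sequence of partitions
$\xi_n=T_G^{-n}\varepsilon$ into sets of preimages, or, in probabilistic language,
the filtration of pasts of the chain. We solve the following problem: given $G$ and
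$G'$, when does a single measure preserving isomorphism carry $\xi_n$ to $\xi'_n$
for every $n$?

The problem was left open by Rubshtein \cite{Ru2}, who classified the shifts $T_G$
in the $\rho$-uniform case, where all vertices carry the same list of weights
$\rho$. The shifts of finite graphs had been classified by Ashley, Marcus and
Tuncel \cite{AMT}. Isomorphism of cofiltrations is a weaker relation, because the
isomorphism is not required to commute with anything.

Earlier results on Markov cofiltrations are mostly about the standard ones. A
$\rho$-uniform Markov shift has the cofiltration of a Bernoulli shift only if it is
a Bernoulli shift \cite{Ru1}. Vershik \cite{Ve1} proved that standard ergodic
Markov filtrations are determined by their finite invariants. Ceillier \cite{Ce}
gave conditions for a finite-valued stationary process to have a standard
filtration. For cofiltrations in general, classification is regarded as a wild
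problem; see the survey \cite{Ve2}.

Our invariant is built as follows. Start two walkers from vertices $u$ and $u'$ and
let them make $n$ steps. At every step they must use edges of equal weight, and
their weighted trees of remaining continuations must be isomorphic. Apart from this
they move independently. We write $u\approx u'$ if, for each $r$, the probability
that they meet with at least $r$ steps to spare tends to $1$ as $n\to\infty$. This
is an equivalence relation, and the quotient $G_\flat=G/\!\approx$ is the
{\bf reduced graph}. Our main results are Theorems \ref{canon} and \ref{main} and
Corollaries \ref{poly} and \ref{rot}.
\begin{itemize}
\item {\it The cofiltrations $\xi(T_G)$ and $\xi(T_{G_\flat})$ are isomorphic.}
\item {\it The cofiltrations $\xi(T_G)$ and $\xi(T_{G'})$ are isomorphic iff, for
some $N$, the products of $G_\flat$ and $G'_\flat$ with a cycle of length $N$ are
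isomorphic over the cycle.}
\item {\it For finite graphs this is decidable in polynomial time. It holds iff the
products of $T_G$ and $T_{G'}$ with some finite rotation are isomorphic over the
rotation.}
\end{itemize}

For finite and for $\rho$-uniform graphs, $\approx$ is a reachability condition on
pairs of vertices. In general it is not. The partition $\xi_n$ sees the tree of
continuations only to depth $n$, so it may confuse two edges which the shift
distinguishes. If this happens infinitely often, a finite extension which is
visible to the shift can disappear from the cofiltration. Example \ref{series}
locates the threshold in a family of graphs.

The partitions $\gamma$ and $\beta$ used below extend those of \cite{Ru1,Ru2}, and
Corollary \ref{cocycle} is modelled on the classification of simple endomorphisms
in \cite[Section 2.4]{Ru2}. For finite graphs, $G_\flat$ is a weighted version of
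MacDonald's maximal bunchy factor \cite{Ma}, divided by the stability relation of
\cite{CKK}. Recovering a chain from its innovations by coalescence from the remote
past is an idea going back to Rosenblatt \cite{Ro}.

Section \ref{s2} classifies the cofiltrations of Markov chains of finite width.
Section \ref{s3} constructs the reduced graph. Section \ref{s4} shows that a
measurable isomorphism of cofiltrations forces a periodic combinatorial one.
Section \ref{s5} contains the main theorems, their consequences and examples.

We do not settle the generalized road coloring problem of \cite[Section 5.2]{Ru2}.
The colorings which we use vary with time, and that problem asks for one which does
not.

\section{Cofiltrations of finite width}\label{s2}

\subsection{Graded chains}

We work mod $0$ in Lebesgue spaces and identify a measurable partition with its
$\sigma$-algebra. We write $\zeta\le\zeta'$ if $\zeta$ is coarser than $\zeta'$,
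and $\sigma(f)$ for the partition generated by $f$. The {\bf $\zeta$-square} is the
law of a pair $(x,\tilde x)$ obtained by choosing an element of $\zeta$ and then
two independent points in it. A tilde marks functions of the second point.

A {\bf graded chain} consists of countable sets of vertices $V_n$, $n\ge0$, and of
edges $E_n$, $n\ge1$. An edge $g\in E_n$ goes from $s(g)\in V_n$ to
$t(g)\in V_{n-1}$ and has a weight $p(g)>0$. The weights at each vertex add up to
$1$. We are also given positive probability distributions $p_n$ on $V_n$ with
$p_{n-1}(v)=\sum_{t(g)=v}p(g)p_n(s(g))$.

Let $X$ be the space of paths $x=(x_1,x_2,\dots)$, where $x_n\in E_n$ and
$s(x_n)=t(x_{n+1})$. The measure $m$ on $X$ gives the cylinder $x_1\dots x_n$ the
mass $p(x_1)\cdots p(x_n)p_n(s(x_n))$. Put
\[
v_n(x)=t(x_{n+1}),\qquad \xi_n=\sigma(x_{n+1},x_{n+2},\dots).
\]
Thus the chain runs from high levels down to level $0$. Two paths {\bf meet} at
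level $n$ if $v_n=\tilde v_n$.

\begin{definition}
A graded chain has {\bf finite width} if for every $\delta>0$ there is $r$ such
that, for infinitely many $n$, some $r$ vertices of $V_n$ have total mass greater
than $1-\delta$.
\end{definition}

\subsection{Labels and the partitions $\gamma$, $\beta$}

We define the {\bf $n$-type} $\tau_n(u)$ of $u\in V_n$ by induction. The function
$\tau_0$ is constant. For each weight and each $(n-1)$-type, $\tau_n(u)$ records
how many edges of that weight go from $u$ to vertices of that type. In other words,
$\tau_n(u)$ is the isomorphism class of the weighted tree of paths from $u$ to
level $0$.

The {\bf label} of $g\in E_n$ is the triple
$(\tau_n(s(g)),\,p(g),\,\tau_{n-1}(t(g)))$. The edges at a vertex with a given
label $\ell$ form a {\bf bundle}. Its size $k(\ell)$ is finite and is determined by
$\ell$. Let $\ell_n(x)$ be the label of $x_n$, and put
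\[
\gamma=\sigma(\ell_1,\ell_2,\dots),\qquad \beta_n=\gamma\vee\xi_n,\qquad
\beta=\bigwedge_n\beta_n,\qquad \eta_n=\beta\wedge\xi_n .
\]
The elements of $\xi_{n-1}$ inside an element of $\xi_n$ correspond to the edges at
$v_n$, and their conditional measures are the weights. By induction, an isomorphism
of cofiltrations preserves every $\ell_n$. So it also preserves $\gamma$, $\beta$
and every $\eta_n$.

The conditional probability of a path from $v_n$ to level $0$ is determined by its
labels, and so is the number of paths with these labels. This gives two properties.
\begin{enumerate}
\item[(M1)] Given $\xi_n$, the law of $(\ell_1,\dots,\ell_n)$ depends only on
$\tau_n(v_n)$.
\item[(M2)] Given $\beta_n$, the edges $x_n,\dots,x_1$ arise by choosing at each
level a uniformly random edge of the prescribed bundle at the current vertex.
\end{enumerate}
Note that $\tau_n(v_n)$ can be read off from $\ell_{n+1}$. We also use the
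following fact, proved by taking the conditional expectation with respect to
$\xi_n$.
\begin{enumerate}
\item[(P)] Let $\sigma(\tau_n(v_n))\le\zeta\le\xi_n$. Let $Y$ be a random variable
whose law given $\xi_n$ depends only on $\tau_n(v_n)$. Then a function which is
measurable for both $\xi_n$ and $\zeta\vee\sigma(Y)$ is $\zeta$-measurable.
\end{enumerate}

\begin{lemma}\label{split}
$\beta=\sigma(\ell_1,\dots,\ell_n)\vee\eta_n$ for every $n$.
\end{lemma}

\begin{proof}
Let $f$ be bounded and $\beta$-measurable. For a word $\lambda$ of $n$ labels, let
$1_\lambda$ be the indicator of $\{(\ell_1,\dots,\ell_n)=\lambda\}$. On the set
$A_\lambda$ where $v_n$ has the $n$-type required by $\lambda$, put
$f_\lambda=\E[f1_\lambda\mid\xi_n]/\E[1_\lambda\mid\xi_n]$. Put $f_\lambda=0$
elsewhere.

For each $N\ge n$ we can write $f=\sum_\lambda1_\lambda g_\lambda$, where
$g_\lambda$ is measurable for $\sigma(\ell_j:j>n)\vee\xi_N$. This partition is
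coarser than $\xi_n$, so $f_\lambda=1_{A_\lambda}g_\lambda$. Hence $f_\lambda$ is
measurable for $\xi_n$ and for every $\beta_N$, and
$f=\sum_\lambda1_\lambda f_\lambda$.
\end{proof}

Two walkers at vertices of level $n$ with the same $n$-type can descend together.
They choose a common label $\ell$, with probability $k(\ell)$ times its weight, and
each of them independently takes a uniform edge of its bundle. We call this the
{\bf level coupling}. By (M1), (M2) and Lemma \ref{split}, in both the
$\gamma$-square and the $\beta$-square the two paths, given their parts above level
$n$, continue by the level coupling.

\subsection{Meeting of paths}

\begin{lemma}\label{meet}
Suppose that the chain has finite width.
\begin{enumerate}
\item[(i)] In any coupling of two copies of $m$ with equal labels, paths which meet
infinitely often lie almost surely in the same element of $\beta$.
\item[(ii)] In the $\beta$-square, the paths almost surely meet infinitely often.
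\item[(iii)] Almost every element of $\beta$ has positive conditional measure in
the element of $\gamma$ containing it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f$ be bounded and $\beta$-measurable. By (M2), given $\gamma$ and $v_n$
the edges $x_1,\dots,x_n$ are independent of $\xi_n$. Therefore
\[
\E[f\mid\gamma\vee\sigma(v_n)]=\E[f\mid\gamma\vee\sigma(x_1,\dots,x_n)]
\longrightarrow f\quad\text{a.e.}
\]
So $f(x)=f(\tilde x)$ if the paths meet infinitely often. Apply this to a countable
family of functions generating $\beta$.

Next let $\zeta$ be any partition and let $m(A)>0$. For infinitely many $n$ there
is a set $K_n$ of at most $r$ vertices with mass greater than $1-m(A)/2$, where $r$
does not depend on $n$. For such $n$, the $\zeta$-square gives the event
$\{x,\tilde x\in A,\ v_n=\tilde v_n\}$ the probability
\[
\int\sum_u m(A\cap\{v_n=u\}\mid\zeta)^2\,dm\ \ge\
\sum_{u\in K_n}m(A\cap\{v_n=u\})^2\ \ge\ \frac{m(A)^2}{4r}.
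\]
Consequently:
\begin{equation}\label{pos}
\text{with positive probability, $x,\tilde x\in A$ and they meet infinitely often.}
\end{equation}

(ii) In the $\beta$-square, the conditional expectation of
$g(x)h(\tilde x)$ given $\beta$ and both paths above level $n$ is
$\E[g\mid\beta_n](x)\,\E[h\mid\beta_n](\tilde x)$. It converges to
$\E[g\mid\beta]\,\E[h\mid\beta]$. Hence every event which depends only on the paths
above level $n$, for each $n$, is $\beta$-measurable. In particular the event of
meeting only finitely often is a $\beta$-set $A$. By \eqref{pos} with
$\zeta=\beta$, we have $m(A)=0$.

(iii) Let $A$ be the union of the elements of $\beta$ of conditional measure zero.
In the $\gamma$-square, two points of $A$ almost surely lie in different elements
of $\beta$. By (i) and \eqref{pos}, $m(A)=0$.
\end{proof}

\subsection{Classification}

A {\bf coloring} is a choice of a bijection from every bundle, at every vertex of
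every level, onto $\{1,\dots,k(\ell)\}$. Let $i_n(x)$ be the color of $x_n$. The
edge $x_n$ is determined by $v_n$, $\ell_n$ and $i_n$. By (M2), for any coloring,
$i_1,\dots,i_n$ are independent and uniform given $\beta_n$. So all the colors are
independent and uniform given $\beta$.

\begin{proposition}\label{color}
A chain of finite width has a coloring such that
\[
\xi_j=\eta_j\vee\sigma(i_{j+1},i_{j+2},\dots)\quad\text{for all }j\ge0 .
\]
\end{proposition}

\begin{proof}
Choose all the bijections uniformly and independently. For a fixed coloring $c$ and
$n>j$, let $q_n(c)$ be the probability of $v_j\ne\tilde v_j$ in the square over
$\beta\vee\sigma(i_1,\dots,i_n)$. That is,
\[
q_n(c)=1-\int\sum_u m\bigl(v_j=u\mid\beta\vee\sigma(i_1,\dots,i_n)\bigr)^2\,dm .
\]
This does not increase with $n$.

In this square, $(v_n,\tilde v_n)$ is distributed as in the $\beta$-square, and it
is independent of $i_1,\dots,i_n$ given $\beta$. Below level $n$ the two walkers
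follow the same labels and colors. Now average over $c$. While the walkers are at
different vertices they use independent bijections, so they move as in the
$\beta$-square. Once they meet, they stay together. Hence the mean of $q_n(c)$ is
the probability, in the $\beta$-square, of no meeting at the levels $j,\dots,n$. It
tends to $0$ by Lemma \ref{meet}(ii).

So for almost every $c$ we have $q_n(c)\to0$ for all $j$. Then $v_j$ is measurable
for $\beta\vee\sigma(i_1,i_2,\dots)$. Use Lemma \ref{split} and apply (P) with
$Y=(\ell_1,i_1,\dots,\ell_j,i_j)$. It follows that $v_j$ is measurable for
$\eta_j\vee\sigma(i_{j+1},\dots)$. For $n>j$ the edge $x_n$ is a function of
$(v_n,\ell_n,i_n)$, so it is measurable for the same partition.
\end{proof}

\begin{theorem}\label{width}
Two graded chains of finite width have isomorphic cofiltrations iff there is an
isomorphism $X/\beta\to X'/\beta'$ which preserves every $\ell_n$ and carries every
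$\eta_n$ to $\eta'_n$.
\end{theorem}

\begin{proof}
Necessity was noted above. For sufficiency, color both chains as in Proposition
\ref{color}. A path is then determined by its element of $\beta$ and its colors,
and the conditional law of the colors depends only on the labels. Extend the given
isomorphism by keeping the colors. By Proposition \ref{color}, the extension
carries $\xi_n$ to $\xi'_n$.
\end{proof}

Suppose in addition that the chain is ergodic, meaning that $\bigwedge\xi_n$ is
trivial. By Lemma \ref{split} and (M1), the conditional measure in Lemma
\ref{meet}(iii) equals that of the element of $\eta_n$ given
$\sigma(\ell_j:j>n)$. So it is $\xi_n$-measurable for every $n$, and it equals a
constant $1/d$, where $d$ is a positive integer. Choose $y_n\in\{1,\dots,d\}$ with
$\eta_n=\sigma(\ell_j:j>n)\vee\sigma(y_n)$. Lemma \ref{split} and (P) give
$\eta_{n-1}=\sigma(\ell_n)\vee\eta_n$. Hence
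\[
y_{n-1}=A_n(\ell_n,\ell_{n+1},\dots)\,y_n
\]
for measurable functions $A_n$ with values in the symmetric group $S_d$. An
isomorphism as in Theorem \ref{width} is the same thing as a compatible family of
substitutions $y'_n=W_ny_n$. This proves the following.

\begin{corollary}\label{cocycle}
Two ergodic graded chains of finite width have isomorphic cofiltrations iff their
label processes have the same law, $d=d'$, and there are measurable functions
$W_n(\ell_{n+1},\ell_{n+2},\dots)\in S_d$ with $W_{n-1}A_n=A'_nW_n$ for all
$n\ge1$.
\end{corollary}

\section{Stochastic graphs and their reduced graphs}\label{s3}

\subsection{Types and product chains}

Let $G$ be a stochastic graph with vertex set $G\po$ and stationary distribution
$p\po$. Taking $V_n=G\po$, $E_n=G$ and $p_n=p\po$ gives a graded chain of finite
width, whose cofiltration is $\xi(T_G)$.

Each $\tau_n$ is now a function on $G\po$, and $\tau_{n+1}$ determines $\tau_n$.
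The {\bf type} of $u$ is $\tau(u)=(\tau_n(u))_{n\ge0}$. The {\bf full label} of an
edge $g$ is $(\tau(s(g)),p(g),\tau(t(g)))$. Only finitely many edges at a vertex
have a given weight. So the number $k(e)$ of edges with full label $e$ at a vertex
depends only on the type of that vertex. The {\bf type graph} $M(G)$ has the types
as its vertices and $k(e)$ parallel edges for each full label $e$. A
$\rho$-uniform graph has just one type.

Extend the stationary chain to all levels $n\in\Z$. Let $e_n$ be the full label of
$x_n$, and let $\hg=\sigma(e_n:n\in\Z)$. Properties (M1) and (M2) hold for full
labels too. For $r\in\Z$, let $\gamma^{[r]}$ and $\beta^{[r]}$ be the partitions
$\gamma$ and $\beta$ of the graded chain $(x_n)_{n>r}$. They are shifts of
$\gamma=\gamma^{[0]}$ and $\beta=\beta^{[0]}$. Both increase as $r$ decreases, and
$\bigvee_r\gamma^{[r]}=\hg$.

Let $G_1,\dots,G_j$ be graphs with the same type graph. Their {\bf product chain}
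has as states the tuples of vertices of equal type. In one step it chooses a full
label $e$, with probability $k(e)$ times its weight, and each coordinate
independently takes a uniform edge with this full label. The relatively independent
joining of the $j$ chains over $\hg$ is a stationary version of the product chain.
We call a state {\bf recurrent} if it is positively recurrent.

\begin{lemma}\label{product}
\begin{enumerate}
\item[(i)] From any state, the product chain almost surely reaches a recurrent
state.
\item[(ii)] A state is recurrent iff it has positive probability in the joining
over $\hg$.
\item[(iii)] Let $A$ be a tail event of this joining, that is, for every $n$ it
depends only on the paths above level $n$. Then there are sets $\Theta_n$, $n\in\Z$,
of recurrent states such that $A$ is the event that the state at level $n$ lies in
$\Theta_n$. Every step from $\Theta_n$ leads into $\Theta_{n-1}$.
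\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each coordinate is a positively recurrent chain, so the laws of the product
chain at all times form a tight family. The probability of any given state which is
not recurrent tends to $0$.

(ii) A state charged by a stationary law is recurrent. Conversely, let $\lambda$ be
the stationary chain on the class of a recurrent state $\mathbf u=(u_1,\dots,u_j)$.
Its coordinates are the stationary chains of the $G_i$, with common full labels.
Hence, for each $i$, the conditional probability of $u_i$ given $\hg$ is at least
$\lambda(\mathbf u\mid\hg)$. So the product of these $j$ conditional probabilities
has positive mean.

(iii) The tail $\sigma$-algebra of an irreducible recurrent Markov chain on a
countable set is generated by the cyclic class of its initial state \cite{BF}.
Apply this to the time reversal of the product chain on each irreducible class.
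\end{proof}

\subsection{The reduced graph}

Work in the $\hg$-square of $G$. Let $A_r$ be the event that $x$ and $\tilde x$ lie
in the same element of $\beta^{[r]}$. The labels of the two paths agree, so $A_r$
is a tail event by Lemma \ref{split}. We have $A_{r-1}\subseteq A_r$, and the two
events have the same probability by stationarity. So all the $A_r$ coincide with
one shift invariant event $A$. By Lemma \ref{product}(iii),
\begin{equation}\label{R}
A=\{(v_n,\tilde v_n)\in R\}\qquad\text{for every }n,
\end{equation}
where $R$ is a union of irreducible classes of recurrent pairs.

The diagonal pairs $(u,u)$ are recurrent and lie in one irreducible class. In this
class the paths meet at arbitrarily high levels. By Lemma \ref{meet}(i), the class
is contained in $R$.

\begin{definition}
We write $u\approx u'$ if $\tau(u)=\tau(u')$ and the product chain started from
$(u,u')$ almost surely enters $R$.
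\end{definition}

Proposition \ref{formula} below shows that this is the relation described in the
Introduction. For a recurrent pair, $u\approx u'$ just means $(u,u')\in R$.

\begin{lemma}\label{congr}
The relation $\approx$ is an equivalence relation. If $u\approx u'$, and edges $g$
at $u$ and $g'$ at $u'$ have the same full label, then $t(g)\approx t(g')$.
\end{lemma}

\begin{proof}
Reflexivity and symmetry are clear. The last assertion holds because the step
$(g,g')$ has positive probability and $R$ is closed under steps.

Let $u\approx u'\approx u''$ and start the triple chain from $(u,u',u'')$. Almost
surely it reaches a recurrent triple $(w,w',w'')$ with $(w,w')\in R$ and
$(w',w'')\in R$. This triple has positive probability in the triple joining over
$\hg$. Lying in the same element of $\beta$ is a transitive relation, so \eqref{R}
gives $(w,w'')\in R$.
\end{proof}

Let $U=[u]$ be a class and let $e$ be a full label occurring at $u$. By Lemma
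\ref{congr}, all edges with full label $e$ which start in $U$ end in one class. We
denote it by $U\cdot e$.

\begin{definition}
The {\bf reduced graph} $G_\flat$ has the classes of $\approx$ as its vertices. For
each $U$ and $e$ it has $k(e)$ parallel edges from $U$ to $U\cdot e$, with the
weight given by $e$.
\end{definition}

Clearly $[u]$ has the same type in $G_\flat$ as $u$ has in $G$. At each vertex $u$,
match the edges of each full label with the corresponding edges at $[u]$. This
gives a measure preserving factor map $\pi\colon X_G\to X_{G_\flat}$ which
preserves labels and full labels. In particular $G_\flat$ is irreducible and
positively recurrent.

Let $\kappa=\hg\vee\sigma([v_n]:n\in\Z)$.

\begin{lemma}\label{kappa}
We have $\kappa=\beta^{[r]}\vee\hg$ for every $r$. Almost every element of $\kappa$
has positive conditional measure given $\hg$. The $\kappa$-square charges exactly
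the pairs of vertices in $R$.
\end{lemma}

\begin{proof}
In the $\hg$-square, $A$ is the event of lying in the same element of
$\beta^{[r]}\vee\hg$. By \eqref{R} it is also the event of lying in the same
element of $\kappa$. Given $x$, the event $A$ has positive probability almost
surely, since it contains $\{\tilde v_0=v_0\}$. So the elements of both partitions
have positive conditional measure, and the partitions coincide. It follows that the
$\kappa$-square is equivalent to the restriction of the $\hg$-square to $A$.
\end{proof}

\begin{proposition}\label{same}
The map $\pi$ induces an isomorphism $X_G/\beta\to X_{G_\flat}/\beta$ which
preserves every $\ell_n$ and every $\eta_n$.
\end{proposition}

\begin{proof}
Mark the partitions of $G_\flat$, pulled back by $\pi$, with the superscript
$\flat$. Then $\gamma^\flat=\gamma$ and $\xi_n^\flat\le\xi_n$, so
$\beta^\flat\le\beta$.

Let $f$ be bounded and $\beta$-measurable. By Lemma \ref{kappa} it is
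$\kappa$-measurable. Classes below level $n$ are determined by $[v_n]$ and full
labels, so $f$ is measurable for $\xi_n^\flat\vee\sigma(e_j:j\le n)$. Given
$\beta_n$, the law of $(e_j)_{j\le n}$ depends only on $\tau(v_n)$ and
$\ell_1,\dots,\ell_n$. Therefore $f=\E[f\mid\beta_n]$ is measurable for
$\gamma\vee\xi_n^\flat$. This holds for all $n$, so $\beta=\beta^\flat$.

Finally, $\eta_n^\flat\le\eta_n\le\sigma(\ell_1,\dots,\ell_n)\vee\eta_n^\flat$ by
Lemma \ref{split}. So $\eta_n=\eta_n^\flat$ by (P).
\end{proof}

\subsection{Computing the reduced graph}

For $0\le r\le n$, let $Q_{n,r}(u,u')$ be the probability that the level coupling,
started from $(u,u')$ at level $n$, meets at one of the levels $r,\dots,n$. Put
$Q_{n,r}(u,u')=0$ if $\tau_n(u)\ne\tau_n(u')$.

\begin{proposition}\label{formula}
$u\approx u'$ iff $\lim_{n\to\infty}Q_{n,r}(u,u')=1$ for every $r$.
\end{proposition}

\begin{proof}
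We may assume that $\tau(u)=\tau(u')$. As $n\to\infty$, the law of any fixed number
of initial steps of the level coupling converges to that of the product chain. By
Lemma \ref{product}(i), and since $R$ is closed under steps and contains the
diagonal, it suffices to treat a recurrent pair $(u,u')$. We show that
$Q_{n,r}\to1$ for all $r$ if the pair is in $R$, and that
$\limsup_nQ_{n,r}<1$ for some $r$ if it is not.

Let $B_n=\{v_n=u,\ \tilde v_n=u'\}$. By stationarity, its probability in the
$\beta$-square is
\[
b_n=\int m(v_0=u\mid\beta^{[-n]})\,m(v_0=u'\mid\beta^{[-n]})\,dm .
\]
By Lemma \ref{kappa}, $\beta^{[-n]}$ increases to $\kappa$. So $b_n$ converges, and
its limit is positive iff $(u,u')\in R$. In the same way, the probability of $B_n$
in the $\gamma$-square converges to its probability $c>0$ in the $\hg$-square.

Let $(u,u')\in R$. The number $b_n(1-Q_{n,r})$ is at most the probability, in the
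$\beta$-square, of no meeting at the levels $r,\dots,n$. This tends to $0$ by Lemma
\ref{meet}(ii).

Let $(u,u')\notin R$. In the $\gamma$-square, let $D$ be the event that the paths
lie in different elements of $\beta$. It is a tail event by Lemma \ref{split}. The
restriction of the $\gamma$-square to the complement of $D$ is dominated by the
$\beta$-square. Since $b_n\to0$, the probability of $D\cap B_n$ tends to $c$. Hence
$c\limsup_nQ_{n,r}$ is at most the probability that $D$ occurs and the paths meet
at some level $\ge r$. This tends to $0$ as $r\to\infty$, by Lemma \ref{meet}(i).
\end{proof}

Let $\delta(g)$ be the least $n\ge1$ with the following property: every edge at
$s(g)$ with weight $p(g)$, whose end has the same $(n-1)$-type as $t(g)$, has the
same full label as $g$. This number is finite and depends only on the full label of
$g$. Call $G$ {\bf summable} if
\[
\sum_{g}\delta(g)\,p(g)\,p\po(s(g))<\infty .
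\]
If there are finitely many types, $\delta$ is bounded. So finite graphs and
$\rho$-uniform graphs are summable.

\begin{proposition}\label{summable}
Let $G$ be summable and let $\tau(u)=\tau(u')$. Then $u\approx u'$ iff the diagonal
can be reached from every pair which the product chain can reach from $(u,u')$.
\end{proposition}

\begin{proof}
By Lemma \ref{product}(i), the condition says that the product chain almost surely
meets the diagonal. This implies $u\approx u'$.

For the converse, run the level coupling from level $n$ together with the product
chain. They can be made to agree until the first walker uses, at some level $j$, an
edge with $\delta>j$. The probability that this happens at a level $j>r$ is at most
\[
\epsilon_r=p\po(u)^{-1}\sum_{j>r}m(\delta(x_1)>j),
\]
and $\epsilon_r\to0$ by summability. So the product chain meets the diagonal with
probability at least $Q_{n,r}(u,u')-\epsilon_r$. Now use Proposition \ref{formula}.
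\end{proof}

\section{Twisted isomorphisms}\label{s4}

\subsection{From graphs to cofiltrations}

\begin{definition}
A {\bf twisted isomorphism} from $G_\flat$ to $G'_\flat$ is a periodic sequence
$(\theta_n)_{n\in\Z}$ of type preserving bijections between their vertex sets such
that
\begin{equation}\label{twist}
\theta_{n-1}(U\cdot e)=\theta_n(U)\cdot e\qquad\text{for all }n,\ U,\ e .
\end{equation}
\end{definition}

Let $C_N$ be the cycle on $\Z/N\Z$ with edges $n\to n-1$ of weight $1$. A twisted
isomorphism of period $N$ amounts to a weight preserving graph isomorphism
$G_\flat\times C_N\to G'_\flat\times C_N$ which commutes with the projections to
$C_N$. Constant sequences correspond to ordinary isomorphisms.

\begin{proposition}\label{easy}
A twisted isomorphism induces an isomorphism of $\xi(T_{G_\flat})$ onto
$\xi(T_{G'_\flat})$.
\end{proposition}

\begin{proof}
The graph $G_\flat\times C_N$ is a disjoint union of irreducible graphs, which the
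rotation of $C_N$ permutes transitively. So they have equal masses under the
product of $p\po$ and the uniform distribution. The same is true for $G'_\flat$. A
graph isomorphism matches the components and their unique stationary
distributions. Hence each $\theta_n$ preserves stationary probabilities. Applying
the graph isomorphism to the edge $(x_n,\,n\bmod N)$ at each level $n$ gives the
required map.
\end{proof}

\subsection{From cofiltrations to graphs}

An isomorphism of cofiltrations need not preserve full labels. The next lemma
allows us to restore them.

\begin{lemma}\label{indep}
The partitions $\beta$ and $\hg$ are conditionally independent given $\gamma$.
\end{lemma}

\begin{proof}
Let $g$ be a bounded function of $(e_i)_{i\le j}$ for some $j$, and let
$h=\E[g\mid\beta]$. It is enough to show that $h$ is $\gamma$-measurable. For
$n\ge\max(j,0)$, the function $\E[g\mid\beta_n]$ depends only on the labels and on
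$\tau(v_n)$. It converges to $h$ almost everywhere.

Choose a finite set $K$ of vertices with $p\po(K)>1/2$. In the $\gamma$-square,
each of the two paths visits $K$ with frequency greater than $1/2$. So both are in
$K$ at infinitely many common levels $n$. They always have the same $n$-type at
level $n$, and for large $n$ the function $\tau_n$ separates the types occurring in
$K$. Hence $\tau(v_n)=\tau(\tilde v_n)$ infinitely often. It follows that
$h(x)=h(\tilde x)$ almost surely, as required.
\end{proof}

\begin{proposition}\label{rigid}
If $\xi(T_G)$ and $\xi(T_{G'})$ are isomorphic, there is a twisted isomorphism from
$G_\flat$ to $G'_\flat$.
\end{proposition}

\begin{proof}
For each $n$, the variable $\tau_n(v_n)$ has the same law for both graphs. By
stationarity so does $\tau(v_0)$. Thus $M(G)=M(G')$, and the two processes of full
labels have the same law.

The given isomorphism induces an isomorphism $\Psi$ of the $\beta$-factors, which
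preserves labels and every $\eta_n$. By Lemmas \ref{kappa} and \ref{indep}, the
$\kappa$-factor is the relatively independent product of the $\beta$-factor and the
$\hg$-factor over $\gamma$. So $\Psi$ extends to an isomorphism $\hat\Psi$ of the
$\kappa$-factors which preserves all full labels.

Consider the joining of $G$ and $G'$ over $\hg$. Let $B$ be the event that $\Psi$
takes the $\beta$-element of $x$ to that of $x'$. Equivalently, $\hat\Psi$ takes
the $\kappa$-element of $x$ to that of $x'$. By Lemma \ref{split}, $B$ can be
expressed through $\eta_n$ and $\eta'_n$ for any $n$, so it is a tail event. Lemma
\ref{product}(iii) gives sets $\Theta_n$ with
\[
B=\{(v_n,v'_n)\in\Theta_n\}\qquad\text{for every }n\in\Z .
\]
By Lemma \ref{kappa}, $B$ almost surely has positive conditional probability given
$x$, and also given $x'$. Hence every vertex of $G$, and every vertex of $G'$,
occurs in some pair of $\Theta_n$.

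We claim that for $(u,u')$ and $(w,w')$ in $\Theta_n$,
\begin{equation}\label{bij}
u\approx w\iff u'\approx w' .
\end{equation}
If $\tau(u)\ne\tau(w)$, both sides are false. Otherwise start the product chain of
$G,G',G,G'$ from $(u,u',w,w')$ at level $n$. Almost surely it reaches, at some
level $j$, a recurrent state $(u_1,u_1',w_1,w_1')$, and then both $(u_1,u_1')$ and
$(w_1,w_1')$ lie in $\Theta_j$. By Lemma \ref{product}(ii), this state has positive
probability in the fourfold joining over $\hg$. When it occurs at level $j$, the
event $B$ holds for the first two paths and for the last two. Since $\Psi$ is a
bijection, \eqref{R} gives
\[
(u_1,w_1)\in R\iff(u'_1,w'_1)\in R' .
\]
A recurrent pair outside $R$ never enters $R$, and likewise for $R'$. So the chain
from $(u,w)$ enters $R$ with the same probability as the chain from $(u',w')$
enters $R'$. This proves \eqref{bij}.

Thus $\Theta_n$ induces a type preserving bijection $\theta_n$ between the vertex
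sets of $G_\flat$ and $G'_\flat$. Equation \eqref{twist} holds because steps from
$\Theta_n$ lead into $\Theta_{n-1}$. The map $\hat\Psi$ carries the event
$\{[v_n]=U\}$ to $\{[v'_n]=\theta_n(U)\}$. So $\theta_n$ preserves stationary
probabilities.

It remains to prove periodicity. Fix a vertex $U_0$ of $G_\flat$ and a word $z$ of
$j\ge1$ full labels with $U_0\cdot z=U_0$. The vertices $s_n=\theta_n(U_0)$ all
have the same stationary probability, so they lie in a finite set. They satisfy
$s_{n-j}=s_n\cdot z$ for all $n\in\Z$. A two-sided orbit of a map which stays in a
finite set is periodic. Applying this to each residue class mod $j$, we see that
$(s_n)$ has some period $N$. Every vertex of $G_\flat$ has the form $U_0\cdot z'$,
and $\theta_n(U_0\cdot z')=s_{n+|z'|}\cdot z'$. So $(\theta_n)$ has period $N$.
\end{proof}

\section{Canonical form and classification}\label{s5}

\subsection{Main theorems}

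\begin{theorem}\label{canon}
For every irreducible positively recurrent stochastic graph $G$, the cofiltrations
$\xi(T_G)$ and $\xi(T_{G_\flat})$ are isomorphic.
\end{theorem}

\begin{proof}
Combine Proposition \ref{same} with Theorem \ref{width}.
\end{proof}

\begin{theorem}\label{main}
Let $G$ and $G'$ be irreducible positively recurrent stochastic graphs, finite or
countable. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The cofiltrations $\xi(T_G)$ and $\xi(T_{G'})$ are isomorphic.
\item[(ii)] There is a twisted isomorphism from $G_\flat$ to $G'_\flat$. That is,
for some $N$ the stochastic graphs $G_\flat\times C_N$ and $G'_\flat\times C_N$ are
isomorphic over $C_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{rigid} shows that (i) implies (ii). Proposition \ref{easy} and
Theorem \ref{canon} give the converse.
\end{proof}

\subsection{Consequences}

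The type graph has one vertex of each type, so it is its own reduced graph. This
gives the following criterion, which in the $\rho$-uniform case describes the
standard cofiltrations.

\begin{corollary}
The cofiltration $\xi(T_G)$ is isomorphic to $\xi(T_{M(G)})$ iff $u\approx u'$ for
all vertices $u,u'$ of the same type.
\end{corollary}

\begin{corollary}\label{poly}
For finite graphs, isomorphism of cofiltrations can be decided in polynomial time,
given the equalities among the weights.
\end{corollary}

\begin{proof}
Types are found by successive refinement on the disjoint union of the two graphs.
The relation $\approx$ is found from Proposition \ref{summable}.

For vertices $U$ of $G_\flat$ and $U'$ of $G'_\flat$ of the same type, let $D_n$ be
the set of pairs $(U\cdot z,U'\cdot z)$ over all words $z$ of $n$ full labels which
can be read from $U$. We claim that a twisted isomorphism exists iff the reduced
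graphs have the same period $h$ and, for some $U$ and $U'$, every $D_n$ is the
graph of an injective partial map.

For necessity take $U'=\theta_0(U)$. The periods agree because the period of a
graph is the number of components of its product with $C_N$, for sufficiently
divisible $N$. For sufficiency, note that for large $n$ the set $D_n$ is a
bijection between two cyclic classes, and that the sequence $(D_n)$ is eventually
periodic. For large $n$ put $\theta_{-n}=D_n\cup\dots\cup D_{n+h-1}$, and extend
periodically. This is a twisted isomorphism.

The condition on the $D_n$ fails iff two words of equal length lead to pairs which
agree in exactly one coordinate. This is a reachability problem on quadruples of
vertices.
\end{proof}

Let $\sigma_N$ be the rotation of $\Z/N\Z$.

\begin{corollary}\label{rot}
Let $G$ and $G'$ be finite. Then $\xi(T_G)$ and $\xi(T_{G'})$ are isomorphic iff,
for some $N$, there is an isomorphism between $T_G\times\sigma_N$ and
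$T_{G'}\times\sigma_N$ which preserves the second coordinate.
\end{corollary}

\begin{proof}
Restricting such an isomorphism to $X_G\times\{0\}$ gives an isomorphism of the
cofiltrations. Conversely, let the cofiltrations be isomorphic. Then $M(G)=M(G')$.
The periods of $G$ and $G'$ are equal, since the period is the number of elements
of $\bigwedge\xi_n$.

Suppose first that only one full label occurs at each type. Then $M(G)$ is a cycle
of bundles of parallel edges. For such $G$, MacDonald's extension
\cite[Theorem 4.3]{Ma} of the road coloring theorem \cite{Tr} gives a synchronizing
right-resolving homomorphism from $G$ onto the cyclic cover of $M(G)$ whose length
is the period of $G$. This homomorphism induces an isomorphism of the shifts. The
same holds for $G'$, so $T_G$ and $T_{G'}$ are isomorphic.

In the remaining case, almost no sequence of full labels is eventually periodic. By
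Theorem \ref{main} it is enough to show that $T_G$ is isomorphic to $T_{G_\flat}$.
We let the coloring depend on the past, in the spirit of \cite{AGW}.

By Proposition \ref{summable}, $R$ is the class of the diagonal. So we can choose
$n$ such that, in the $\kappa$-square, the paths meet at one of the levels
$0,\dots,n$ with probability greater than $3/4$. Choose a finite partition of the
space of one-sided sequences of full labels so that, with probability greater than
$3/4$, the sequences $(e_j,e_{j+1},\dots)$, $1\le j\le n$, lie in distinct elements.
To each element attach an independent random coloring of the sets of edges with a
given starting vertex and full label. Color $x_j$ by the coloring attached to
$(e_j,e_{j+1},\dots)$. Recording classes, full labels and colors defines a factor
map from $T_G$ onto $T_{G_\flat}$.

Average over the colorings, as in the proof of Proposition \ref{color}. For some
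choice of them, two independent points of a fiber satisfy $v_0=\tilde v_0$ with
probability greater than $1/2$. Within a fiber, $v_{j+1}=\tilde v_{j+1}$ implies
$x_{j+1}=\tilde x_{j+1}$, and hence $v_j=\tilde v_j$. By stationarity the events
$\{v_j=\tilde v_j\}$ all coincide, so $x=\tilde x$ with probability greater than
$1/2$.

The shift maps each fiber isomorphically onto a fiber. So the conditional measure
of a point in its fiber is an invariant function, and it is constant by ergodicity.
The constant exceeds $1/2$, so it equals $1$, and the factor map is an isomorphism.
\end{proof}

\subsection{Examples}

\begin{example}[Extensions of Bernoulli graphs]
Let $(I,\rho)$ be a finite or countable probability space. Let $a\colon I\to S_d$
be constant on letters of equal weight and generate a transitive group. Let $G_a$
have vertices $1,\dots,d$ and edges $y\to a(i)y$ of weight $\rho(i)$. Walkers from
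different vertices never meet, so $G_a$ is its own reduced graph. By Theorem
\ref{main}, the cofiltrations of $G_a$ and $G_{a'}$ are isomorphic iff there is a
periodic sequence $w_n\in S_d$ with
\[
w_{n-1}\,a(i)=a'(i)\,w_n\qquad\text{for all }i\text{ and }n .
\]
By \cite[Section 5.2]{Ru2}, the shifts are isomorphic iff $w_n$ can be taken
constant.

Take $I=\{0,1\}$ with $\rho(0)\ne\rho(1)$. For $d=2$, let $s$ be the transposition,
and let $a=(\mathrm{id},s)$ and $a'=(s,\mathrm{id})$. The shifts are not
isomorphic, but $w_n=s^n$ shows that their cofiltrations are. In general the
conjugacy class of $a(1)^{-1}a(0)$ is an invariant of the cofiltration. For $d=3$
it can be the class of a $3$-cycle or of a transposition. So the labels and the
number $d$ do not determine the cofiltration.
\end{example}

\begin{example}[An extension which the cofiltration forgets]\label{series}
Fix distinct weights $p_k>0$, $k\ge1$, with sum $1$, and integers
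$1\le N_1<N_2<\cdots$. Let $H$ have vertices $o$, $u_k$ $(k\ge1)$ and $w_j$
$(j\ge0)$, and the following edges:
\begin{itemize}
\item $o\to u_k$, of weight $p_k$;
\item $u_k\to w_{N_k}$ and $u_k\to w_{N_k+1}$, each of weight $1/2$;
\item $w_j\to o$ of weight $2/3$ and $w_j\to w_{j-1}$ of weight $1/3$, for $j\ge1$;
\item $w_0\to o$, of weight $1$.
\end{itemize}
This graph is irreducible and positively recurrent. By induction,
$\tau_n(w_j)=\tau_n(w_{j+1})$ iff $n\le j$, and all vertices of $H$ have different
types.

Let $G$ be the two-sheeted cover of $H$ in which exactly the edges
$u_k\to w_{N_k+1}$ change the sheet. Then $M(G)=H$. The shifts $T_G$ and $T_H$ are
never isomorphic. Indeed, an isomorphism of shifts preserves full labels, and these
determine the path in $H$ but not in $G$. For the cofiltrations we have
\[
\xi(T_G)\cong\xi(T_H)\iff\sum_kp_kN_k=\infty .
\]

Suppose that the series converges. We have $\delta=N_k+2$ on the edges leaving the
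vertices over $u_k$, and $\delta=1$ on all other edges. So $G$ is summable. Walkers
which start on different sheets and follow the same full labels never meet. By
Proposition \ref{summable}, $G_\flat=G$. There is no twisted isomorphism from $G$
to $H$, since $G$ has two vertices of each type.

Suppose that the series diverges, and put $\epsilon(j)=\sum_{k:N_k\ge j}p_k$. Run
the level coupling from two vertices of the same type, and suppose that the walkers
are at a level $j\ge5$ and have not yet met. With probability at least $2/3$, both
are over $o$ within two steps. With probability $\epsilon(j)$ they then move over
some $u_k$ with $N_k\ge j$, where the two edges have the same label. They take
different edges with probability $1/2$, and return over $o$ with probability $2/3$.
If they were on different sheets over $o$ before, they are now on the same one.

So they meet within five steps with conditional probability at least
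$\frac29\epsilon(j)$. The sequence $\epsilon(j)$ is nonincreasing and has infinite
sum. Hence $Q_{n,r}\to1$ for every $r$. By Proposition \ref{formula}, $G_\flat=H$,
and Theorem \ref{canon} applies.
\end{example}

\end{document}
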